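\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\rH}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Higher extensions of simple modules over Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

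\begin{abstract}
We study extensions between simple modules over the complex Hecke algebra of a symmetric group at a primitive $e$th root of unity. We prove that the Schur functor is surjective on $\Ext^j$ between simple modules for all $j\leq e-2$, and we describe its kernel. It follows that the Hecke algebra is Koszul through degree $e-2$. We express the dimensions of the Ext groups in this range by Lascoux--Leclerc--Thibon polynomials. We also obtain a higher-degree Kleshchev--Martin theorem in characteristic zero: simple modules have no self-extensions in any odd degree less than $e-1$. The range is optimal for every $e\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schur functor and extensions}
Fix $e\geq 3$ and a primitive $e$th root of unity $q\in\C$. Let $H_n$ be the Hecke algebra of the symmetric group $\Sigma_n$ over $\C$ with parameter $q$, and let $S_q(n)=S_q(n,n)$ be the $q$-Schur algebra \cite{DJ2}. The Schur functor $f$, recalled in \S\ref{SSSchur}, is an exact functor from $S_q(n)$-modules to $H_n$-modules. It sends each simple module to a simple module or to zero, and it induces maps
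\begin{equation}\label{EMap}
\Ext^j_{S_q(n)}(L,L')\to\Ext^j_{H_n}(fL,fL')\qquad(j\geq 0).
\end{equation}

Extensions between simple $S_q(n)$-modules are well understood, since $S_q(n)$ is Morita equivalent to a Koszul algebra \cite{SVV,Mak}. The Hecke algebra is not Koszul in general. The problem is to decide how much of this understanding passes to $H_n$.

The maps (\ref{EMap}), and their analogues for symmetric groups, were studied in \cite{KN,DEN,HN,PS}. The comparison results in higher degrees obtained there concern modules with special filtrations, such as Weyl or Specht filtrations. For two simple modules, degree one was treated by Kleshchev and Sheth \cite{KS}, apart from self-extensions. The vanishing of $\Ext^1(D,D)$ for simple $D$ is the Kleshchev--Martin conjecture. It was recently proved by Boehmler and Marczinzik \cite{BM} for symmetric groups in odd characteristic, and by Brundan, Savage and Webster \cite{BSW} for Hecke algebras with $e\geq3$ over any field. In higher degrees, the cohomology ring of the trivial $H_n$-module was computed in \cite{BEM}. We know of no earlier comparison theorem for arbitrary pairs of simple modules in a degree $j\geq 2$.

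Our main result is:

\medskip\noindent
{\bf Theorem 1. (Comparison Theorem)}
{\em Let $L,L'$ be simple $S_q(n)$-modules with $fL\neq 0$ and $fL'\neq0$, and let $j\leq e-2$. Then:
\begin{enumerate}
\item[(i)] the map (\ref{EMap}) is surjective;
\item[(ii)] its kernel is spanned by the Yoneda products which pass through a simple module killed by $f$.
\end{enumerate}}
\medskip

Part (i) is Theorem~\ref{TSurj}, and part (ii) is contained in Theorem~\ref{TLinear}. The new content of this theorem and of those below lies in degrees $j\geq2$. The proofs do not use the results in degree one.

\subsection{Koszulity in low degrees}
Let $\dot S$ be the basic algebra of $S_q(n)$, with its Koszul grading. Then $f$ is given by an idempotent of degree zero, again denoted $f$, and $\dot H:=f\dot Sf$ is a graded basic algebra of $H_n$.

\medskip\noindent
{\bf Theorem 2. (Linear Resolutions)}
{\em For $j\leq e-2$, the $j$th term in the minimal graded projective resolution of a simple $\dot H$-module of degree zero is generated in degree $j$. In particular, $\dot H$ is a quadratic algebra if $e\geq4$.}
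\medskip

This is proved in Theorem~\ref{TLinear}.

The simple $H_n$-modules $D^\mu$ are labeled by the $e$-regular partitions $\mu$ of $n$. Let $d_{\kappa\mu}(v)$ be the polynomials of Lascoux, Leclerc and Thibon \cite{LLT}, and let $C(v)$ be the matrix with entries
$$
C(v)_{\la\mu}:=\sum_{\kappa\vdash n}d_{\kappa\la}(v)d_{\kappa\mu}(v)\qquad(\la,\mu\ \text{$e$-regular}).
$$
It is the identity modulo $v$, so it is invertible over $\mathbb Z[[v]]$.

\medskip\noindent
{\bf Theorem 3. (Dimension Formula)}
{\em For $j\leq e-2$, the dimension of $\Ext^j_{H_n}(D^\la,D^\mu)$ is the coefficient of $v^j$ in the $(\la,\mu)$-entry of $C(-v)^{-1}$.}
\medskip

For instance, if $e\geq 4$ and $C(v)=1+C_1v+C_2v^2+\cdots$, then the dimensions of the groups $\Ext^2$ are the entries of $C_1^2-C_2$.

\medskip\noindent
{\bf Theorem 4. (Higher Kleshchev--Martin Theorem)}
{\em If $D$ is a simple $H_n$-module and $j<e-1$ is odd, then $\Ext^j_{H_n}(D,D)=0$.}
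\medskip

Theorems 3 and 4 are proved in Theorem~\ref{TDim}. For $j=1$, the inequality $j<e-1$ is the condition $e\geq3$ of \cite{BSW}.

We stress that the ground field has characteristic zero. This is essential in Section~\ref{SRes}, and we make no claim about symmetric groups in positive characteristic.

\subsection{Example: $n=e$}\label{SSEx}
The principal block of $H_e$ has simple modules $D_1,\dots,D_{e-1}$, arranged along a line. Their projective resolutions are known, see \S\ref{SSZig}. The resolution of $D_a$ is linear through degree $e-2$, and the next syzygy is $D_{e-a}$, placed in degree $e$. So $\Ext^{e-1}_{H_e}(D_a,D_{e-a})$ contains a class of internal degree $-e$. Such a class cannot come from the Koszul algebra $\dot S$. Hence Theorems 1(i) and 2 fail for $j=e-1$.

If $e$ is even, we get $\Ext^{e-1}_{H_e}(D_{e/2},D_{e/2})\neq0$. If $e=2a+1$, we get
$$
\Ext^e_{H_e}(D_a,D_a)\cong\Ext^1_{H_e}(D_{a+1},D_a)\neq0.
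$$
Thus, for every $e$, Theorem 4 fails in the first odd degree which it does not cover.

\subsection{Structure of the paper}
Section~\ref{SPrel} collects facts on graded algebras, Schur functors and the algebra $H_e$. There we also reduce Theorem 1(i) to the parabolic subalgebra $H_e^{\otimes w}$, where $w=\lfloor n/e\rfloor$, by a transfer argument. Restriction to this subalgebra was used to study cohomology in \cite{BEM,Lin}.

Simple modules do not restrict semisimply to $H_e^{\otimes w}$. In Section~\ref{SRes} we show that, over each single tensor factor, the modules we need are direct sums of simple and projective modules. This is deduced from the semisimplicity theorem for nearby cycles.

Section~\ref{SLocal} treats one tensor factor. For such direct sums, the comparison map has a section in degrees $\leq e-2$ which is natural in the derived sense. It therefore survives the action of the other tensor factors. The main results are assembled in Section~\ref{SMain}.

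\section{Preliminaries}\label{SPrel}
All algebras and modules are finite dimensional over $\C$.

\subsection{Graded algebras and idempotents}
We call a graded algebra $A=\bigoplus_{d\geq0}A_d$ {\em positive} if $A_0$ is semisimple. Its simple modules are placed in degree zero. Ext groups between graded modules carry an {\em internal degree}, namely the degree of a representing map. The radical of $A$ is $A_{>0}$, which gives:
\begin{equation}\label{EGrow}
\parbox{0.85\textwidth}{if $M$ lives in degrees $\geq a$, then the $m$th term of its minimal graded projective resolution lives in degrees $\geq a+m$.}
\end{equation}
We say that $A$ is {\em linear in degree $j$} if $\Ext^j_A(A_0,A_0)$ is concentrated in internal degree $-j$. Equivalently, the $j$th term of the minimal resolution of $A_0$ is generated in degree $j$. The algebra is {\em Koszul} if this holds for all $j$.

\begin{Lemma}\label{LDiag}
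Let $A$ be Koszul, let $f$ be a central idempotent of $A_0$, and put $B=fAf$. The algebra homomorphism
$$
\Ext^*_A(A_0,A_0)\to\Ext^*_B(B_0,B_0)
$$
induced by $M\mapsto fM$ has image $\bigoplus_j\Ext^j_B(B_0,B_0)_{-j}$. Its kernel is the ideal generated by $1-f$. In particular, it is surjective in degree $j$ if and only if $B$ is linear in degree $j$.
\end{Lemma}
\begin{proof}
For any positive algebra $B$, let $Q_B$ be the kernel of $B_1\otimes_{B_0}B_1\to B_2$. The reduced bar complex over $B_0$ shows that the diagonal subalgebra $\bigoplus_j\Ext^j_B(B_0,B_0)_{-j}$ is generated over $B_0$ by $B_1^*$, with relations $Q_B^\perp$; see \cite[Chapter 1]{PP}. For $A$, the diagonal subalgebra is the whole Ext algebra.

Here $B_1=fA_1f$ and $Q_B=Q_A\cap(B_1\otimes_{B_0} B_1)$. So $Q_B^\perp$ is the image of $Q_A^\perp$ under restriction of linear forms. Hence the diagonal subalgebra for $B$ is the quotient of $\Ext_A^*(A_0,A_0)$ by the ideal generated by $1-f$. The given homomorphism is the quotient map, since the two agree in degrees zero and one.
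\end{proof}

\subsection{Hecke algebras and Schur functors}\label{SSSchur}
The algebra $H_n$ is the quotient of the group algebra of the braid group on $n$ strands by the relations $(T_k-q)(T_k+1)=0$. For a composition $\nu$ of $n$, we have the parabolic subalgebra $H_\nu$ and the element $x_\nu=\sum_{g\in\Sigma_\nu}T_g$. The algebras $H_\nu$ are symmetric.

Let $\Y_\nu$ be the category of direct summands of finite direct sums of the modules $H_\nu x_\la$, where $\la$ refines $\nu$. Let $\cS_\nu$ be the category of contravariant linear functors from $\Y_\nu$ to finite dimensional vector spaces. Its projective objects are the functors $h_Y=\Hom_{H_\nu}(?,Y)$ with $Y\in\Y_\nu$. The category $\cS_n:=\cS_{(n)}$ is equivalent to the category of $S_q(n)$-modules. The {\em Schur functor} is
$$
f:\cS_\nu\to H_\nu\text{-mod},\qquad F\mapsto F(H_\nu).
$$

For an $H_\nu$-module $V$, define $\wt V\in\cS_\nu$ by letting $\wt V(Y)$ be the space of homomorphisms $Y\to V$ which factor through a projective module. Since projective modules are injective, such a homomorphism from $H_\nu x_\la$ extends to $H_\nu$. So evaluation at $x_\la$ identifies
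\begin{equation}\label{ETilde}
\wt V(H_\nu x_\la)=x_\la V.
\end{equation}
The object $\wt V$ is generated by $f\wt V=V$, and it has no non-zero subobject killed by $f$. It follows that the simple objects not killed by $f$ are exactly the $\wt D$ with $D$ simple. If $V$ is projective, then $\wt V=h_V$.

We use the following known results, with notation as in the introduction.

\begin{Theorem}\label{TKoszul}
\begin{enumerate}
\item[(i)] {\rm\cite{SVV,Mak}} The algebra $\dot S$ has a Koszul grading.
\item[(ii)] {\rm\cite{SW,Mak}} This grading can be chosen so that the graded Cartan matrix of $\dot H$ is $C(v)$.
\item[(iii)] {\rm\cite{VV,Tan}} There are signs $\sigma(\la)$, indexed by partitions, such that $d_{\la\mu}(-v)=\sigma(\la)\sigma(\mu)d_{\la\mu}(v)$.
\end{enumerate}
\end{Theorem}

\subsection{Induction, restriction and transfer}\label{SSInd}
From now on,
$$
w:=\lfloor n/e\rfloor,\qquad \nu:=(e^w,1^{n-ew}),
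$$
so that $H_\nu=H_e^{\otimes w}$. The functors $\Ind$ and $\Res$ between $H_\nu$-modules and $H_n$-modules are exact and biadjoint. Induction sends $\Y_\nu$ to $\Y_n$. By the Mackey formula \cite{DJ1}, restriction sends $\Y_n$ to $\Y_\nu$. So we have exact functors
$$
r:\cS_n\to\cS_\nu,\ F\mapsto F\circ\Ind,\qquad
i:\cS_\nu\to\cS_n,\ F\mapsto F\circ\Res.
$$
By adjunction, $rh_Y=h_{\Res Y}$ and $ih_Y=h_{\Ind Y}$.

A natural transformation between right exact functors may be defined on projective objects, and it then extends uniquely. Hence $fr\cong\Res\circ f$ and $fi\cong\Ind\circ f$. For the same reason, a natural transformation in either direction between $\id$ and $\Ind\circ\Res$ lifts to one between $\id$ and $ir$, compatibly with $f$.

\begin{Theorem}\label{TDu}
{\rm\cite[Theorem 2.7]{Du}, see also \cite{Lin,Wh}.}
The $(H_n,H_n)$-bimodule $H_n$ is a direct summand of $H_n\otimes_{H_\nu}H_n$.
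\end{Theorem}

\begin{Lemma}\label{LTransfer}
Let $F,F'\in\cS_n$. If $\Ext^j_{\cS_\nu}(rF,rF')\to\Ext^j_{H_\nu}(frF,frF')$ is surjective, then so is $\Ext^j_{\cS_n}(F,F')\to\Ext^j_{H_n}(fF,fF')$.
\end{Lemma}
\begin{proof}
Theorem~\ref{TDu} gives natural transformations $\alpha:\id\to\Ind\circ\Res$ and $\beta:\Ind\circ\Res\to\id$ with $\beta\alpha=1$. Let $\tilde\alpha$ and $\tilde\beta$ be their lifts. Given $\xi\in\Ext^j_{H_n}(fF,fF')$, choose $\eta\in\Ext^j_{\cS_\nu}(rF,rF')$ with $f\eta=\Res\xi$. Then, by naturality of $\alpha$,
$$
f\big(\tilde\beta\circ i(\eta)\circ\tilde\alpha\big)=\beta\circ\Ind(\Res\xi)\circ\alpha=\beta\alpha\circ\xi=\xi.\qedhere
$$
\end{proof}

\subsection{The algebra $H_e$}\label{SSZig}
Let $\hat Z$ be the algebra of the quiver with vertices $0,1,\dots,e-1$ and one arrow in each direction between consecutive vertices, subject to these relations:
\begin{itemize}
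\item paths of length two with distinct endpoints are zero;
\item the two cycles of length two at a vertex $0<a<e-1$ are equal;
\item the cycle of length two at $0$ is zero.
\end{itemize}
Grade it by path length. Let $\eps$ be the sum of the idempotents at the vertices $a\geq1$. Then $Z:=\eps\hat Z\eps$ is the zigzag algebra of type $A_{e-1}$. It is self-injective, and the radical of its center equals its socle.

For $1\leq a\leq e-1$, let $L_a$ be the simple $\hat Z$-module at $a$, let $P_a$ be its projective cover, and put $D_a=\eps L_a$. The module $P_a$ has radical layers $L_a$, $L_{a-1}\oplus L_{a+1}$, $L_a$, where $L_0$ is the simple module at $0$ and $L_e=0$. Both $P_a$ and $\eps P_a$ are projective and injective.

The algebra $H_e$ is the product of matrix algebras and its principal block. The principal block is Morita equivalent to $Z$, with the trivial module corresponding to $D_1$ \cite{Uno}. Put $x:=x_{(e)}$, so that $H_ex=\C x$ is the trivial module. All proper parabolic subalgebras of $H_e$ are semisimple. Hence $\Y_{(e)}$ consists of the direct sums of projective and trivial modules, and $\cS_{(e)}$ is the module category of
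$$
E:=\End_{H_e}(H_e\oplus H_ex)^\op.
$$
The algebra $E$ is the product of matrix algebras and one block Morita equivalent to $\End_Z(Z\oplus D_1)^\op\cong\hat Z$. We also write $\eps\in E$ for the projection onto $H_e$. Multiplication by $\eps$ is the Schur functor, and under the Morita equivalences we have
\begin{equation}\label{EIdent}
\wt{D_a}=L_a,\qquad\wt{\eps P_a}=P_a\qquad(1\leq a\leq e-1).
\end{equation}

The algebra $\hat Z$ is Koszul. This is the case $n=e$ of Theorem~\ref{TKoszul}(i), and also the case of projective space in \cite{BGS}. By \cite{BBK}, the algebra $Z$ is linear in all degrees $j\leq e-2$, and the $(e-1)$st syzygy of $D_a$ is $D_{e-a}$ in degree $e$. So Lemma~\ref{LDiag} gives:

\begin{Lemma}\label{LZig}
The map $\Ext^j_{\hat Z}(L_a,L_b)\to\Ext^j_Z(D_a,D_b)$ is surjective for $j\leq e-2$ and $1\leq a,b\leq e-1$.
\end{Lemma}

\section{Restriction to $H_e$}\label{SRes}

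\subsection{Cabling and nearby cycles}
For a nilpotent endomorphism $c$ of a vector space $V$, let $W$ be its monodromy filtration. If $c^2=0$, then
\begin{equation}\label{EMon}
\gr^W_{-1}V=cV,\qquad\gr^W_0V=\ker c/cV,\qquad \gr^W_1V=V/\ker c.
\end{equation}
For an automorphism, $W$ denotes the monodromy filtration of the logarithm of its unipotent part.

Kashiwara \cite{Kas} conjectured that $\gr^W$ of the nearby cycles of a semisimple perverse sheaf is semisimple. This was proved by Drinfeld \cite{Dr}, using results later established in \cite{BK,Ga}. An analytic proof is due to Sabbah and Mochizuki \cite{Sab,Mo}. Applied to the intermediate extension of a local system, it gives:

\begin{Theorem}\label{TKas}
Let $X$ be a smooth complex quasi-projective variety, let $t:X\to\C$ be a smooth morphism, and put $X_0=t^{-1}(0)$. If $\mathcal V$ is a semisimple complex local system on $X\setminus X_0$, then $\gr^W\psi_t\mathcal V$ is a semisimple local system on $X_0$.
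\end{Theorem}

We translate this into a statement about braids. Let $\Conf_N$ be the space of ordered $N$-tuples of distinct complex numbers, and let $\PB_N=\pi_1(\Conf_N)$ be the pure braid group. A set $I$ of $m\geq2$ consecutive strands determines the {\em cabling homomorphism}
$$
\PB_m\times\PB_{N-m+1}\to\PB_N.
$$
The first factor braids the strands in $I$. The second factor moves them as one ribbon of parallel strands, and its image commutes with all braids on $I$. Let $\theta\in\PB_m$ be the full twist.

\begin{Lemma}\label{LCable}
Let $V$ be a semisimple representation of $\PB_N$, and let $W$ be the monodromy filtration of $\theta$ on $V$. Then $\gr^WV$ is semisimple over $\PB_m\times\PB_{N-m+1}$, and hence over each of the two factors.
\end{Lemma}
\begin{proof}
Write $I=\{k+1,\dots,k+m\}$ and $C=\{y\in\Conf_m\mid y_1=0,\ y_2=1\}$. Then $\Conf_m\cong\C\times\C^\times\times C$, so $\PB_m=\langle\theta\rangle\times\pi_1(C)$. Write a point of $\Conf_{N-m+1}$ as $z=(z_1,\dots,z_k,u,z_{k+m+1},\dots,z_N)$.

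Let $X$ be the Zariski open set of triples $(t,y,z)\in\C\times C\times\Conf_{N-m+1}$ such that $u+ty_b\neq z_l$ for all $1\leq b\leq m$ and all $l\notin I$. Then $X_0=C\times\Conf_{N-m+1}$. Putting $z_{k+b}=u+ty_b$ defines an isomorphism $X\setminus X_0\cong\Conf_N$. So $V$ is a semisimple local system on $X\setminus X_0$.

A punctured tubular neighborhood of $X_0$ is homotopy equivalent to $S^1\times X_0$, where the circle records the argument of $t$. Its inclusion in $\Conf_N$ induces the cabling homomorphism, and the circle maps to $\theta$. Thus $\psi_tV$ is $V$, viewed as a representation of $\pi_1(C)\times\PB_{N-m+1}$, with monodromy $\theta$. By Theorem~\ref{TKas}, $\gr^WV$ is semisimple over this group. The central element $\theta$ acts semisimply on $\gr^WV$, which gives the first assertion. The second follows from Clifford's theorem.
\end{proof}

\subsection{Stably semisimple modules}
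Call an $H_e$-module {\em stably semisimple} if it is a direct sum of simple and projective modules. The image of the full twist in $H_e$ is central and invertible. Let $c\in H_e$ be the logarithm of its unipotent part. This is a nilpotent central element. By \S\ref{SSZig}, it lies in the socle of the principal block, so $c^2=0$. The element $x$ lies in this socle too, since it spans the trivial module.

\begin{Lemma}\label{LStable}
Let $V$ be an $H_e$-module such that $\ker c/cV$ is semisimple. Then $V$ is stably semisimple and $xV\subseteq cV$.
\end{Lemma}
\begin{proof}
Write $V=V'\oplus V''$, where $V'$ is projective and $V''$ has no projective summand. The socle of a self-injective algebra kills every module without projective summands. So $cV''=xV''=0$. Hence $V''$ is a summand of $\ker c/cV$, and it is semisimple.

Let $P$ be an indecomposable summand of $V'$. If $P$ is not in the principal block, then $xP=0$. Otherwise $P$ is not simple, so it is not a summand of $\ker c/cV$, and therefore $cP\neq0$. As $\soc P$ is simple, we get $cP=\soc P\supseteq xP$.
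\end{proof}

For $1\leq t\leq w$, let $I_t=\{(t-1)e+1,\dots,te\}$. Let $H(t)\cong H_e$ be the corresponding tensor factor of $H_\nu$, and let $x_t\in H(t)$ be its copy of $x$. For $J\subseteq\{1,\dots,w\}$, put $x_J=\prod_{t\in J}x_t$.

Let $\Pi_J$ be the pure braid group on $n-|J|(e-1)$ strands. It maps to $\PB_n$ by cabling, with one strand replaced by the ribbon $I_t$ for each $t\in J$. Its image commutes with $H(t)$ for $t\in J$. So $\Pi_J$ acts on $x_JD$ for every $H_n$-module $D$.

\begin{Proposition}\label{PRes}
Let $D$ be a simple $H_n$-module and $J\subseteq\{1,\dots,w\}$. Then:
\begin{enumerate}
\item[(i)] $x_JD$ is a semisimple representation of $\Pi_J$;
\item[(ii)] $x_JD$ is a stably semisimple $H(t)$-module for every $t\notin J$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $J=\emptyset$, part (i) is Clifford's theorem, because $\PB_n$ is normal in the braid group. Assume (i) for $J$, and let $t\notin J$. We prove (ii) for $J$ and $t$, and (i) for $J\cup\{t\}$.

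Put $V=x_JD$. The set $I_t$ consists of $e$ consecutive strands of $\Pi_J$, and it gives a cabling homomorphism $\PB_e\times\Pi_{J\cup\{t\}}\to\Pi_J$. The first factor acts on $V$ through $H(t)$. The second acts as described before the proposition. Let $c\in H(t)$ be as above.

By Lemma~\ref{LCable} and (\ref{EMon}), the module $\ker c/cV$ is semisimple over $\PB_e$. This subgroup has finite index in the braid group on $e$ strands, and the characteristic is zero. So $\ker c/cV$ is semisimple over $H(t)$. Lemma~\ref{LStable} now gives (ii), together with the inclusion
$$
x_{J\cup\{t\}}D=x_tV\subseteq cV.
$$
By Lemma~\ref{LCable} and (\ref{EMon}) again, $cV$ is semisimple over $\Pi_{J\cup\{t\}}$. Hence so is its subrepresentation $x_tV$.
\end{proof}

\section{Comparison for one tensor factor}\label{SLocal}

\subsection{Cochain complexes}
For modules $M,M'$ over an algebra $A$, let $C_A(M,M')$ be the complex obtained from the bar resolution of $M$:
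$$
C^j_A(M,M')=\Hom_\C(A^{\otimes j}\otimes M,M').
$$
It computes $\Ext^*_A(M,M')$, and it is additive and functorial in both arguments. There is a natural chain map
$$
\rho:C_{\hat Z}(M,M')\to C_Z(\eps M,\eps M'),
$$
which restricts a cochain to $Z^{\otimes j}\otimes\eps M$ and multiplies its values by $\eps$. On cohomology, $\rho$ is the map induced by the Schur functor.

If $M,M'$ are $A\otimes B$-modules, then $C_A(M,M')$ is a complex of $(B,B)$-bimodules. Tensoring the bar resolutions for $A$ and $B$ gives
\begin{equation}\label{EHH}
\Ext^j_{A\otimes B}(M,M')=\HH^j\big(B,C_A(M,M')\big),
\end{equation}
where the right hand side is Hochschild hypercohomology. This identification is compatible with $\rho$.

\subsection{A natural section}
Consider the graded $\hat Z$-module
$$
G:=\bigoplus_{a=1}^{e-1}(L_a\oplus P_a),
$$
where $L_a$ is placed in degree $0$ and $P_a$ in degrees $-1,0,1$. Put $\Gamma=\End_{\hat Z}(G)^\op$. A basis of $\Gamma$ consists of:
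\begin{itemize}
\item the identities of the summands, of degree zero;
\item the maps $P_a\to L_a$, $L_a\to P_a$ and $P_a\to P_{a\pm1}$, of degree one;
\item the compositions $P_a\to L_a\to P_a$, of degree two.
\end{itemize}
So $\Gamma$ is positive, and hence so is $\Gamma\otimes\Gamma^\op$. The same list describes $\End_Z(\eps G)^\op$. We have a map of complexes of graded $(\Gamma,\Gamma)$-bimodules
$$
\rho:X:=C_{\hat Z}(G,G)\longrightarrow X':=C_Z(\eps G,\eps G).
$$
Let $\iota:\tau_{\leq e-2}X'\to X'$ be the canonical truncation. The next proof is a weight argument of the kind familiar from mixed categories \cite{BGS}.

\begin{Lemma}\label{LSection}
In the derived category of graded $(\Gamma,\Gamma)$-bimodules, there is a morphism $s:\tau_{\leq e-2}X'\to X$ with $\rho s=\iota$.
\end{Lemma}
\begin{proof}
The map $\rH^0(\rho)$ is an isomorphism, and $\rH^0(X')\cong\Gamma$ lives in degrees $\geq0$. The modules $P_a$ and $\eps P_a$ are projective and injective. So for $j\geq1$ we have
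$$
\rH^j(X)=\bigoplus_{a,b\geq 1}\Ext^j_{\hat Z}(L_a,L_b),\qquad
\rH^j(X')=\bigoplus_{a,b\geq 1}\Ext^j_Z(D_a,D_b).
$$
The first group is concentrated in degree $-j$, as $\hat Z$ is Koszul. By Lemma~\ref{LZig}, $\rH^j(\rho)$ is surjective for $j\leq e-2$. Therefore:
\begin{enumerate}
\item[(a)] $\rH^j(X')$ lives in degrees $\geq-j$ for $0\leq j\leq e-2$.
\end{enumerate}
Complete $\rho$ to a distinguished triangle $K\to X\to X'\to K[1]$. By the surjectivity just noted, $\rH^k(K)$ is the kernel of $\rH^k(\rho)$ for $k\leq e-1$. Therefore:
\begin{enumerate}
\item[(b)] $\rH^k(K)=0$ for $k\leq0$, and $\rH^k(K)$ is concentrated in degree $-k$ for $1\leq k\leq e-1$.
\end{enumerate}

It suffices to show that there is no non-zero morphism $\tau_{\leq e-2}X'\to K[1]$. Filter both complexes by their canonical truncations. It is then enough to show that the degree zero part of
$$
\Ext^{\,j+1-k}_{\Gamma\otimes\Gamma^\op}\big(\rH^j(X'),\rH^k(K)\big)
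$$
vanishes for $0\leq j\leq e-2$ and $1\leq k\leq j+1$. By (a) and (\ref{EGrow}), the term with index $j+1-k$ in the minimal resolution of $\rH^j(X')$ lives in degrees
$$
\geq-j+(j+1-k)=1-k.
$$
By (b), $\rH^k(K)$ lives in degree $-k$. So there is no non-zero degree-preserving map from the former to the latter.
\end{proof}

\subsection{Arbitrary coefficients}

\begin{Proposition}\label{PLocal}
Let $B$ be any algebra, and let $M,M'$ be $E\otimes B$-modules. Suppose that, as $E$-modules, $M\cong\wt V$ and $M'\cong\wt{V'}$, where $V,V'$ are stably semisimple. Then
$$
\Ext^j_{E\otimes B}(M,M')\to\Ext^j_{H_e\otimes B}(\eps M,\eps M')
$$
is surjective for $j\leq e-2$.
\end{Proposition}
\begin{proof}
The Schur functor is an equivalence on the simple blocks of $E$. So we may replace $E$ and $H_e$ by $\hat Z$ and $Z$. By (\ref{EIdent}), the $\hat Z$-modules $M$ and $M'$ are then direct sums of summands of $G$.

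Put $U=\Hom_{\hat Z}(G,M)$ and $U'=\Hom_{\hat Z}(G,M')$. These are projective left $\Gamma$-modules with commuting actions of $B$. The evaluation maps $G\otimes_\Gamma U\to M$ and $G\otimes_\Gamma U'\to M'$ are isomorphisms of $\hat Z\otimes B$-modules. The functor
$$
\Psi(N):=\Hom_\Gamma(U,N\otimes_\Gamma U')
$$
from $(\Gamma,\Gamma)$-bimodules to $(B,B)$-bimodules is exact. The definition of the cochain complexes gives
$$
\Psi(X)=C_{\hat Z}(M,M'),\qquad\Psi(X')=C_Z(\eps M,\eps M'),
$$
compatibly with $\rho$.

Forget the gradings in Lemma~\ref{LSection} and apply $\Psi$. We find that the canonical map $\tau_{\leq e-2}\Psi(X')\to\Psi(X')$ factors through $\Psi(X)$ in the derived category of $(B,B)$-bimodules. The cone of this canonical map has cohomology only in degrees $\geq e-1$. So the canonical map is surjective on $\HH^j(B,?)$ for $j\leq e-2$. Hence so is $\Psi(X)\to\Psi(X')$, and (\ref{EHH}) completes the proof.
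\end{proof}

\section{Extensions of simple modules}\label{SMain}

\subsection{Surjectivity}

\begin{Theorem}\label{TSurj}
Let $D,D'$ be simple $H_n$-modules. Then
$$
\Ext^j_{\cS_n}(\wt D,\wt{D'})\to\Ext^j_{H_n}(D,D')
$$
is surjective for $j\leq e-2$.
\end{Theorem}
\begin{proof}
Every object of $\Y_\nu$ is a summand of a direct sum of copies of
$$
(H_e\oplus H_ex)^{\otimes w}=\bigoplus_{J\subseteq\{1,\dots,w\}}H_\nu x_J.
$$
So $\cS_\nu$ is the category of $E^{\otimes w}$-modules. Its Schur functor is multiplication by $\eps_1\cdots\eps_w$, where $\eps_t$ is the copy of $\eps$ in the $t$th factor. By (\ref{ETilde}), the object $r\wt D$ is the module
$$
M=\bigoplus_J\wt D(H_nx_J)=\bigoplus_Jx_JD.
$$

Fix $t$ and a set $J$ with $t\notin J$. The $t$th factor $E$ preserves $x_JD\oplus x_tx_JD$. The inclusion $H_ex\to H_e$ acts there as multiplication by $x_t$ from the first summand to the second. The surjection $H_e\to H_ex$ acts as the inclusion of the second summand in the first. So this $E$-module is $\wt{x_JD}$, formed with respect to $H(t)$.

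For $1\leq t\leq w+1$, put $M_t=\eps_1\cdots\eps_{t-1}M$. This is a module over
$$
A_t:=H_e^{\otimes(t-1)}\otimes E^{\otimes(w-t+1)}.
$$
For $t\leq w$, its restriction to the $t$th tensor factor is
$$
\bigoplus_{J\subseteq\{t+1,\dots,w\}}\wt{x_JD}.
$$
Each $x_JD$ here is stably semisimple over $H(t)$, by Proposition~\ref{PRes}(ii). Define $M'_t$ from $D'$ in the same way.

Apply Proposition~\ref{PLocal}, taking for $B$ the product of the tensor factors of $A_t$ other than the $t$th. It shows that
$$
\Ext^j_{A_t}(M_t,M'_t)\to\Ext^j_{A_{t+1}}(M_{t+1},M'_{t+1})
$$
is surjective for $j\leq e-2$. The composition of these $w$ maps is the map
$$
\Ext^j_{\cS_\nu}(r\wt D,r\wt{D'})\to\Ext^j_{H_\nu}(\Res D,\Res D')
$$
induced by the Schur functor. The theorem now follows from Lemma~\ref{LTransfer}.
\end{proof}

\subsection{Linear resolutions}

\begin{Theorem}\label{TLinear}
The algebra $\dot H$ is linear in all degrees $j\leq e-2$. In these degrees, the Schur functor identifies $\Ext^*_{\dot H}(\dot H_0,\dot H_0)$ with the quotient of $\Ext^*_{\dot S}(\dot S_0,\dot S_0)$ by the ideal generated by $1-f$. If $e\geq4$, then $\dot H$ is quadratic.
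\end{Theorem}
\begin{proof}
By Theorem~\ref{TKoszul}(i), Lemma~\ref{LDiag} applies to $\dot S$ and $f$. The homomorphism in that lemma is surjective in degrees $j\leq e-2$, by Theorem~\ref{TSurj}. This proves the first two assertions. A positive algebra which is linear in degree one is generated in degrees zero and one. If it is also linear in degree two, its relations are quadratic.
\end{proof}

\subsection{Dimensions and parity}

\begin{Theorem}\label{TDim}
Let $\la,\mu$ be $e$-regular partitions of $n$. Then
$$
\sum_{j=0}^{e-2}\dim\Ext^j_{H_n}(D^\la,D^\mu)\,v^j\equiv\big(C(-v)^{-1}\big)_{\la\mu}\pmod{v^{e-1}}.
$$
If $j\leq e-2$ and $\Ext^j_{H_n}(D^\la,D^\mu)\neq0$, then $(-1)^j=\sigma(\la)\sigma(\mu)$. In particular, $\Ext^j_{H_n}(D^\la,D^\la)=0$ for all odd $j<e-1$.
\end{Theorem}
\begin{proof}
Let $b_j(v)_{\la\mu}$ be the graded multiplicity of the projective cover of $D^\mu$ in the $j$th term of the minimal resolution of $D^\la$ over $\dot H$. By (\ref{EGrow}), the matrix $b_j(v)$ is divisible by $v^j$. So we may take Euler characteristics in $\mathbb Z[[v]]$, and Theorem~\ref{TKoszul}(ii) gives
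$$
\sum_{j\geq0}(-1)^jb_j(v)=C(v)^{-1}.
$$
The terms with $j\geq e-1$ vanish modulo $v^{e-1}$. For $j\leq e-2$, Theorem~\ref{TLinear} gives
$$
b_j(v)_{\la\mu}=v^j\dim\Ext^j_{H_n}(D^\la,D^\mu).
$$
Replacing $v$ by $-v$ proves the congruence.

Let $\sigma$ be the diagonal matrix of the signs in Theorem~\ref{TKoszul}(iii). Then $C(-v)=\sigma C(v)\sigma$, and so $C(-v)^{-1}=\sigma C(v)^{-1}\sigma$. Thus the $(\la,\mu)$-entry of $C(-v)^{-1}$ involves only powers $v^j$ with $(-1)^j=\sigma(\la)\sigma(\mu)$. This proves the remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns in representation theory, {\em J. Amer. Math. Soc.} {\bf 9} (1996).

\bibitem{BEM} D. Benson, K. Erdmann and A. Mikaelian, Cohomology of Hecke algebras, {\em Homology Homotopy Appl.} {\bf 12} (2010).

\bibitem{BK} G. B\"ockle and C. Khare, Mod $\ell$ representations of arithmetic fundamental groups II, {\em Compos. Math.} {\bf 142} (2006).

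\bibitem{BM} Boehmler and Marczinzik, preprint proving the Kleshchev--Martin conjecture, posted on Hexagon, December 2026; see the account in \cite{BSW}.

\bibitem{BBK} S. Brenner, M. Butler and A. King, Periodic algebras which are almost Koszul, {\em Algebr. Represent. Theory} {\bf 5} (2002).

\bibitem{BSW} J. Brundan, A. Savage and B. Webster, Kleshchev--Martin conjecture for cyclotomic KLR algebras of affine type A, arXiv:2612.41395.

\bibitem{DJ1} R. Dipper and G. James, Representations of Hecke algebras of general linear groups, {\em Proc. London Math. Soc.} {\bf 52} (1986).

\bibitem{DJ2} R. Dipper and G. James, The $q$-Schur algebra, {\em Proc. London Math. Soc.} {\bf 59} (1989).

\bibitem{DEN} S. Doty, K. Erdmann and D. Nakano, Extensions of modules over Schur algebras, symmetric groups and Hecke algebras, {\em Algebr. Represent. Theory} {\bf 7} (2004).

\bibitem{Dr} V. Drinfeld, On a conjecture of Kashiwara, {\em Math. Res. Lett.} {\bf 8} (2001).

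\bibitem{Du} J. Du, The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$, {\em Trans. Amer. Math. Soc.} {\bf 329} (1992).

\bibitem{Ga} D. Gaitsgory, On de Jong's conjecture, {\em Israel J. Math.} {\bf 157} (2007).

\bibitem{HN} D. Hemmer and D. Nakano, Specht filtrations for Hecke algebras of type A, {\em J. London Math. Soc.} {\bf 69} (2004).

\bibitem{Kas} M. Kashiwara, Semisimple holonomic $\mathcal D$-modules, in {\em Topological Field Theory, Primitive Forms and Related Topics}, Progr. Math. 160, Birkh\"auser, 1998.

\bibitem{KN} A. Kleshchev and D. Nakano, On comparing the cohomology of general linear and symmetric groups, {\em Pacific J. Math.} {\bf 201} (2001).

\bibitem{KS} A. Kleshchev and J. Sheth, On extensions of simple modules over symmetric and algebraic groups, {\em J. Algebra} {\bf 221} (1999).

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, {\em Comm. Math. Phys.} {\bf 181} (1996).

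\bibitem{Lin} M. Linckelmann, Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero, {\em Bull. London Math. Soc.} {\bf 43} (2011).

\bibitem{Mak} R. Maksimau, Quiver Schur algebras and Koszul duality, {\em J. Algebra} {\bf 406} (2014).

\bibitem{Mo} T. Mochizuki, Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I, II, {\em Mem. Amer. Math. Soc.} {\bf 185} (2007).

\bibitem{PS} B. Parshall and L. Scott, Quantum Weyl reciprocity for cohomology, {\em Proc. London Math. Soc.} {\bf 90} (2005).

\bibitem{PP} A. Polishchuk and L. Positselski, {\em Quadratic Algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Sab} C. Sabbah, Polarizable twistor $\mathcal D$-modules, {\em Ast\'erisque} {\bf 300} (2005).

\bibitem{SVV} P. Shan, M. Varagnolo and E. Vasserot, Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras, {\em Adv. Math.} {\bf 262} (2014).

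\bibitem{SW} C. Stroppel and B. Webster, Quiver Schur algebras and $q$-Fock space, arXiv:1110.1115.

\bibitem{Tan} K. M. Tan, Parities of $v$-decomposition numbers and an application to symmetric group algebras, preprint, 2006.

\bibitem{Uno} K. Uno, On representations of non-semisimple specialized Hecke algebras, {\em J. Algebra} {\bf 149} (1992).

\bibitem{VV} M. Varagnolo and E. Vasserot, On the decomposition matrices of the quantized Schur algebra, {\em Duke Math. J.} {\bf 100} (1999).

\bibitem{Wh} J. Whitley, Vertices for Iwahori--Hecke algebras and the Dipper--Du conjecture, {\em Proc. London Math. Soc.} {\bf 119} (2019).

\end{thebibliography}

\end{document}
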